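\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\leq}{\leqslant}

\title{Whittaker functionals and contragredient by finite averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible smooth representation of a locally profinite group $G$ over a field $R$, with matrix coefficients compactly supported modulo the center. Let $\theta$ be a smooth character of a subgroup $N$ exhausted by compact subgroups. For $R$ algebraically closed, and under the usual invertibility assumptions on pro-orders, Matringe and Trias showed that $\Hom_N(\pi,\theta)$ and $\Hom_N(\pi^\vee,\theta^{-1})$ have the same dimension as soon as one of them is finite dimensional. We give a short self-contained proof, which uses linear algebra and an average over a single compact subgroup of $N$. It works over any field and does not require $\pi$ to be admissible. We also recover their results on Whittaker functions and periods.
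\end{abstract}

\section{Introduction}

Let $G$ be a locally profinite group with center $Z$, and let $R$ be a field. For a smooth character $\theta:N\to R^\times$ of a subgroup $N$, and a smooth $R$-representation $\pi$ of $G$, put:
\[d_\theta(\pi)=\dim_R\Hom_N(\pi,\theta)\in\{0,1,2,\dots,\infty\}.\]
The motivating case is that of a non-degenerate character of a maximal unipotent subgroup in a quasi-split $p$-adic group. There the method of Gelfand--Kazhdan \cite{GK} and Rodier \cite{Rodier} bounds the product $d_\theta(\pi)\,d_{\theta^{-1}}(\pi^\vee)$ by $1$ for irreducible $\pi$, where $\pi^\vee$ is the contragredient. To deduce the uniqueness of Whittaker models, one needs the two factors to be equal when $\pi$ is cuspidal. Over $\mathbb{C}$ this comes from complex conjugation, see \cite[Lem 2]{Prasad}. Matringe and Trias found a substitute which is available in every characteristic other than $p$. Call $\pi$ \emph{$Z$-compact} if each of its matrix coefficients is supported in $ZC$ for some compact subset $C$ of $G$. Their main result \cite[Th 3.3]{MT} is the following, stated there for $R$ algebraically closed and $N$ closed.

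\begin{thm*}
Suppose that some compact open subgroup of $G$ has pro-order invertible in $R$, and that $N$ is exhausted by compact subgroups of pro-order invertible in $R$. Then every irreducible $Z$-compact smooth $R$-representation $\pi$ of $G$ satisfies:
\[d_\theta(\pi)=d_{\theta^{-1}}(\pi^\vee).\]
\end{thm*}

The proof in \cite{MT} is the only earlier one that we know in this generality. It embeds $(\pi^\vee)_{\theta^{-1}}\otimes\pi$ in a representation compactly induced from $ZN$, and then applies Frobenius reciprocity. It rests on four facts:
\begin{enumerate}
\item[(1)] $\pi$ is admissible, has a central character $\omega_\pi$, and is its own bidual \cite{Vbook};
\item[(2)] $\pi^\vee\otimes\pi$ is irreducible under $G\times G$, by an extension of a theorem of Flath;
\item[(3)] the functor of twisted coinvariants is exact;
\item[(4)] integration identifies the twisted coinvariants of $C_c^\infty(G)$ and of $\ind_Z^G(\omega_\pi)$ with compactly induced representations \cite[Lem 2.5 \& Cor 2.6]{MT}.
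\end{enumerate}

Our proof uses none of these, and involves neither induced representations nor integrals. The idea is as follows. Fix a non-zero $u\in\pi^\vee$ and a finite dimensional subspace $E$ of $\pi$. Up to the center, only finitely many translates of $u$ are non-zero on $E$. These same translates detect the $\theta$-average of any vector of $E$ over a compact subgroup $K$ of $N$, however large $K$ is. We are therefore free to choose $K$ afterwards, so large that it accounts for all linear relations between these translates in the coinvariants of $\pi^\vee$.

From \cite{MT} we keep the plan of proving two opposite inequalities by means of matrix coefficients. The averaging operators go back to Jacquet and Langlands \cite{JL}. The passage from a compact support to finitely many translates is the classical one, which also proves that finitely generated compact representations are admissible, see \cite[I.7.4]{Vbook} and \cite[Sec 3.3]{HV}. Pairings obtained by integrating matrix coefficients over the whole subgroup have been studied for complex representations of reductive groups, for instance by Lapid--Mao \cite[Sec 2]{LM} and Zhang \cite{Zhang}. The pairing used here is a truncation of such an integral.

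Section \ref{sec prelim} contains two standard lemmas, with their proofs, and the theorem is proved in Section \ref{sec main}. Section \ref{sec periods}, which is not needed for the theorem, derives from the same argument the results of \cite[Cor 3.4]{MT} on Whittaker functions and periods. We do not revisit the other steps towards the uniqueness of Whittaker models, for which we refer to \cite[Sec 4]{MT}.

\section{Preliminary results}\label{sec prelim}

From now on $R$ is any field, and $G$ has a compact open subgroup of pro-order invertible in $R$. Representations are smooth, and linear algebra is over $R$ unless another field is named. Let $\K$ be the set of compact subgroups of $N$ of pro-order invertible in $R$. The exhaustion hypothesis is used in the following form: \emph{every finite subset of $N$ lies in some $K\in\K$}.

\paragraph{Coinvariants.} For a representation $V$ of $N$, let $V[\theta]$ be the subspace of finite sums of vectors $nv-\theta(n)v$, with $n\in N$ and $v\in V$, and put $V_\theta=V/V[\theta]$. Then $\Hom_N(V,\theta)$ is the linear dual $(V_\theta)^*$, so that:
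\begin{equation}\label{eq sup}
d_\theta(V)=\sup\{\dim E \mid E\subseteq V \text{ finite dimensional},\ E\cap V[\theta]=0\}.
\end{equation}
For $K\in\K$ and $v\in V$, choose an open normal subgroup $K'$ of $K$ which fixes $v$ and on which $\theta$ is trivial, and set:
\[e_Kv=\frac{1}{[K:K']}\sum_{h\in K/K'}\theta(h)^{-1}hv.\]
Shrinking $K'$ does not change this vector, so $e_K$ is a well defined linear operator.

\begin{lemma}\label{lemma average}
We have $e_Kv\equiv v$ modulo $V[\theta]$, and $ke_Kv=e_Kkv=\theta(k)e_Kv$ for $k\in K$.
\end{lemma}

\begin{proof}
Each term $\theta(h)^{-1}hv$ is congruent to $v$. The equalities follow from the changes of variable $h\mapsto k^{-1}h$ and $h\mapsto hk^{-1}$.
\end{proof}

\paragraph{The contragredient.} Let $\pi$ be an irreducible representation of $G$. In order to prove both inequalities at once, we let:
\[(V,W)=(\pi,\pi^\vee)\quad\text{or}\quad(V,W)=(\pi^\vee,\pi),\]
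and we write $\langle\ ,\ \rangle:V\times W\to R$ for the evaluation pairing, which is $G$-invariant.

\begin{lemma}\label{lemma dual}
In both cases:
\begin{enumerate}
\item[(a)] there is $u\in W$ such that no non-zero vector of $V$ is orthogonal to the orbit $Gu$;
\item[(b)] $W$ is a vector space over an extension field $L$ of $R$, in such a way that $G$ acts $L$-linearly and $Z$ acts by scalars of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $W=\pi$, take any $u\neq0$: its orbit spans $\pi$. If $W=\pi^\vee$, any $u\neq0$ works as well, because the orthogonal of $Gu$ is a proper subrepresentation of $\pi$. To get such a $u$, take a linear form which is non-zero on some $v\in\pi$, and average it over a compact open subgroup of invertible pro-order fixing $v$.

(b) If $\pi$ has a central character, take $L=R$. In general, take for $L$ the center of the division algebra $\End_G(\pi)$. It contains $\pi(Z)$, and it acts on $\pi^\vee$ by transposition.
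\end{proof}

\section{Duality by finite averaging}\label{sec main}

We now assume that the irreducible representation $\pi$ is $Z$-compact, and keep the notation $(V,W)$. The point of the next statement is that $S$ does not depend on $K$.

\begin{prop}\label{prop main}
Let $E$ be a finite dimensional subspace of $V$ with $E\cap V[\theta]=0$. There is a finite subset $S$ of $W$ such that, for every $K\in\K$ and every non-zero $v\in E$:
\[\langle e_Kv,w\rangle\neq0\quad\text{for some } w\in ZS.\]
\end{prop}

\begin{proof}
Take $u$ as in Lemma \ref{lemma dual}. For $v\in V$, the function $g\mapsto\langle v,gu\rangle$ is a matrix coefficient of $\pi$, possibly composed with $g\mapsto g^{-1}$. Applying this to a basis of $E$, we find a compact set $C$ such that $\langle E,gu\rangle=0$ for $g\notin ZC$. Put $S=Cu$, which is finite as $u$ is smooth.

Let $K\in\K$ and let $v\in E$ be non-zero. Then $v\notin V[\theta]$, so $e_Kv\neq0$ by Lemma \ref{lemma average}, and $\langle e_Kv,gu\rangle\neq0$ for some $g\in G$. Since $e_Kv$ is a linear combination of $K$-translates of $v$, there is $k\in K$ with $\langle v,k^{-1}gu\rangle=\langle kv,gu\rangle\neq0$. Hence $k^{-1}g\in ZC$. The vector $w=k^{-1}gu$ thus lies in $ZS$, and:
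\[\langle e_Kv,w\rangle=\langle ke_Kv,gu\rangle=\theta(k)\langle e_Kv,gu\rangle\neq0.\qedhere\]
\end{proof}

\begin{thm}\label{thm main}
Let $\pi$ be an irreducible $Z$-compact representation of $G$. If one of $d_\theta(\pi)$ and $d_{\theta^{-1}}(\pi^\vee)$ is finite, then so is the other, and:
\[d_\theta(\pi)=d_{\theta^{-1}}(\pi^\vee).\]
\end{thm}

\begin{proof}
Take $E$ and $S$ as in Proposition \ref{prop main}, and $L$ as in Lemma \ref{lemma dual}. The $L$-span $X$ of $S$ contains $ZS$, and its $L$-subspace $X_0=X\cap W[\theta^{-1}]$ has a finite basis over $L$. Write each basis vector as a finite sum of vectors $nw-\theta(n)^{-1}w$, and choose $K\in\K$ containing all the elements $n$ which occur. As $G$ acts $L$-linearly, every element of $X_0$ is then a sum of vectors $kw-\theta(k)^{-1}w$ with $k\in K$ and $w\in W$. For $v\in E$, Lemma \ref{lemma average} gives:
\[\langle e_Kv,\,kw-\theta(k)^{-1}w\rangle=\langle k^{-1}e_Kv-\theta(k)^{-1}e_Kv,\,w\rangle=0.\]
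We therefore have an $R$-linear map:
\[E\longrightarrow(X/X_0)^*,\qquad v\longmapsto\langle e_Kv,\,\cdot\,\rangle,\]
which is injective by Proposition \ref{prop main}. Since $X/X_0$ is a subspace of $W_{\theta^{-1}}$, its $R$-linear dual is a quotient of $\Hom_N(W,\theta^{-1})$. So $\dim E\leq d_{\theta^{-1}}(W)$, and \eqref{eq sup} yields:
\[d_\theta(V)\leq d_{\theta^{-1}}(W).\]
It remains to apply this to $(\pi,\pi^\vee)$ with the character $\theta$, and to $(\pi^\vee,\pi)$ with $\theta^{-1}$.
\end{proof}

\begin{rem}
The field $L$ only serves to avoid any hypothesis on $Z$. When $Z$ is finitely generated modulo a compact open subgroup, as it is for reductive groups, $\pi$ is admissible \cite[Sec 3.3]{HV}, and one can take $L=R$ if $R$ is algebraically closed. This fails for general $Z$: the representation of the discrete group $R(t)^\times$ on $R(t)$ is irreducible and $Z$-compact, but it is not admissible and has no $R$-valued central character.
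\end{rem}

\begin{rem}
The condition on the pro-orders in $N$ cannot be dropped. Let $R$ have characteristic $\ell>0$, let $\pi=R^3$ be the standard representation of $\GL_3(\mathbb{F}_\ell)$, and let $N$ consist of the unipotent matrices which differ from the identity only in the first row. Then $d_1(\pi)=2$, whereas $d_1(\pi^\vee)=\dim\pi^N=1$.
\end{rem}

\section{An application to Whittaker functions and periods}\label{sec periods}

In this section $\pi$ is irreducible and $Z$-compact, and $d_\theta(\pi)$ is finite. We can then apply Proposition \ref{prop main} to a complement $E$ of $\pi[\theta]$ in $V=\pi$. Let $S\subseteq\pi^\vee$ be the resulting finite set.

\begin{corollary}
For $\lambda\in\Hom_N(\pi,\theta)$ and $v\in\pi$, the Whittaker function $g\mapsto\lambda(gv)$ is supported in $ZNC$ for some compact subset $C$ of $G$.
\end{corollary}

\begin{proof}
Choose $C$ compact such that the coefficients $g\mapsto\langle gv,s\rangle$, for $s\in S$, are all supported in $ZC$. If $\lambda(gv)\neq0$, then $gv=v'+v''$ with $v'\in E$ non-zero and $v''\in\pi[\theta]$. By Lemma \ref{lemma average} there is $K\in\K$ with $e_Kv''=0$. Proposition \ref{prop main} then gives $\langle e_Kgv,zs\rangle\neq0$ for some $z\in Z$ and $s\in S$. Hence $\langle z^{-1}kgv,s\rangle\neq0$ for some $k\in K$, and $g\in ZNC$.
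\end{proof}

To define periods, suppose in addition that $\pi$ has a central character agreeing with $\theta$ on $Z\cap N$, that $ZN$ is closed, and that $N$ is the union of an increasing sequence $(K_j)$ in $\K$. By Baire's theorem, the compact subgroups $Z\backslash ZK_j$ of $Z\backslash ZN$ are open for large $j$. We normalize an $R$-valued Haar measure on one of them, so that all the later ones have non-zero volume. For $v\in\pi$ and $w\in\pi^\vee$, set:
\[P_w(v)=\int_{Z\backslash ZN}\theta(n)^{-1}\langle nv,w\rangle\,dn.\]
The integrand has compact support, so for $j$ large enough in terms of $v$ and $w$:
\begin{equation}\label{eq period}
P_w(v)=\vol(Z\backslash ZK_j)\,\langle e_{K_j}v,w\rangle.
\end{equation}

\begin{corollary}
Under these assumptions:
\[\Hom_N(\pi,\theta)=\{P_w\mid w\in\pi^\vee\}.\]
\end{corollary}

\begin{proof}
By \eqref{eq period} and Lemma \ref{lemma average}, the map $w\mapsto P_w$ is linear with values in $\Hom_N(\pi,\theta)\simeq E^*$. Given a non-zero $v\in E$, choose $j$ so that \eqref{eq period} holds for all $w\in S$. As $Z$ acts by scalars of $R$, Proposition \ref{prop main} shows that $P_w(v)\neq0$ for some $w\in S$. So the forms $P_w$ with $w\in S$ separate the points of the finite dimensional space $E$, and therefore span $E^*$.
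\end{proof}

\end{document}
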